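\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\hgt}{ht}

\title{Computing All Rearrangement Distances\\ Between a Pattern and a Text}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\ell_p$ rearrangement distance measures how cheaply one string can be permuted into another when moving a letter by $\delta$ positions costs $\delta^p$. For $p=1$ it is the earth mover's distance on strings. Amir et al.\ [SODA'06] showed that for $p=2$, the distances between a pattern of length $m$ and all windows of a text of length $n$ can be computed in $O(n\log m)$ time. For $p=1$, the best exact bound has remained $O(nm)$. We give a deterministic $\Ot(n\sqrt m)$-time algorithm for every alphabet and every fixed integer $p\ge1$. The same method computes Toussaint's cyclic swap distance between binary necklaces of length $U$ in $\Ot(U^{3/2})$ time. Both results extend the shift-indexed FFT tables that Angrick et al.\ recently introduced for partial transport on the line. Finally, we show that lowering the exponent of our pattern matching algorithm, even for binary strings and $p=1$, would lower the exponent $3/2$ of bounded-difference $(\min,+)$-convolution.
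\end{abstract}

\section{Introduction}

Most models of approximate pattern matching assume that letters are corrupted while their order is kept. In \emph{pattern matching with address errors}~\cite{AAB09}, the letters are intact but have been moved. For strings $S,S'$ of length $m$ and an integer $p\ge 1$, let
\[
\cost_p(S,S')=\min_\pi\sum_{j=0}^{m-1}|j-\pi(j)|^p ,
\]
where $\pi$ ranges over the permutations with $S[j]=S'[\pi(j)]$ for all $j$. The value is $\infty$ if there is no such permutation. This is the \emph{$\ell_p$ rearrangement distance}; we omit the $p$th root. Given a pattern $P$ of length $m$ and a text $T$ of length $n$, the task is to compute $\cost_p(P,T[i..i+m))$ for every window position $i$.

Amir et al.~\cite{AAB09} solved this problem in $O(n\log m)$ time for $p=2$ and in $O(m(n-m+1))$ time for $p=1$. Amir, Aumann, Indyk, Levy, and Porat~\cite{AAI09} singled out $p=1$ with repeated letters as the difficult case and gave a fast approximation algorithm for it. To our knowledge, no exact $O(nm^{1-\eps})$-time algorithm has been published, even for binary strings.

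The same gap appears on the circle. In \emph{necklace alignment}, we rotate one set of $n$ beads so that it can be matched to another as cheaply as possible. Toussaint~\cite{Tou04} introduced the case $p=1$ with integer bead positions, the \emph{cyclic swap distance}, to compare musical rhythms, and asked for a subquadratic algorithm. Ardila et al.~\cite{ACI08} solved this case in $O(n^2)$ time. For real positions, Bremner et al.~\cite{BCD14} obtained $O(n\log n)$ time for every fixed even $p$. For $p=1$, they and Chan~\cite{Cha20} saved logarithmic factors. The recent 3SUM algorithms~\cite{AV26,CIMY26} offer a generic way to attack such problems, but their best reported exponent is about $1.92$.

Even powers are easy because $(y-x)^p$ expands into products, which the FFT sums for all shifts at once. Odd powers require the sign of $y-x$. Angrick et al.~\cite{ACC26} recently overcame this obstacle in their work on partial optimal transport. For two fixed sorted sequences $(x_j)$ and $(y_k)$, they use a range tree to split the table of differences $y_k-x_j$ into blocks of constant sign. The blocks have total side length $O(n\log n)$, and $p+1$ convolutions per block give its contribution to every shift $k-j$. This suggests the following question:

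\emph{Can block convolutions still handle odd powers when one point set slides along the other?}

A small example shows what goes wrong. Let $P$ and $T$ be concatenations of the words $10$ and $01$. Their ones are at positions $x_j=2j+\xi_j$ and $y_k=2k+\eta_k$ for some bits $\xi_j,\eta_k$. In the window at position $2d$, the $j$th one is displaced by $y_{j+d}-x_j-2d=\eta_{j+d}-\xi_j$. If both bit sequences alternate, then every $2\times2$ block of the table of displacements contains both signs. Sliding can thus destroy all large blocks of constant sign.

\subsection{Our Contribution}

We answer the question positively, by moving the sign change to places where large blocks do exist. We work on a word RAM with words of logarithmic size, and $\Ot(\cdot)$ hides polylogarithmic factors. We write $[\mathcal E]$ for the indicator of a condition $\mathcal E$.

\paragraph{Upper Bounds.}
Our main result holds over any ordered alphabet.

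\begin{theorem}[Rearrangement distances]\label{thm:main}
Fix an integer $p\ge1$. The $\ell_p$ rearrangement distances between a pattern of length $m$ and all windows of a text of length $n$ can be computed exactly and deterministically in $\Ot(n\sqrt m)$ time.
\end{theorem}

For $n$-element sets $X,Y\subseteq\Z/U\Z$, let $\rot_p(c)$ be the minimum cost of a perfect matching between $X+c$ and $Y$, where a pair costs the $p$th power of its distance along the circle.

\begin{theorem}[Necklace alignment]\label{thm:necklace}
Fix an integer $p\ge1$. The values $\rot_p(0),\dots,\rot_p(U-1)$ can be computed exactly and deterministically in $\Ot(n\sqrt U+U)$ total time. In particular, the cyclic swap distance $\min_c\rot_1(c)$ of two binary necklaces of length $U$ can be computed in $\Ot(U^{3/2})$ time.
\end{theorem}

Theorem~\ref{thm:necklace} concerns Toussaint's integer setting and does not extend to real bead positions. Both theorems follow from one technical result. Call a sequence of integer pairs a \emph{chain} if it is non-decreasing in both coordinates.

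\begin{theorem}\label{thm:ds}
Let $n\le U$. Let $(x_j)$ and $(y_k)$ be non-decreasing sequences of at most $n$ integers in $[0,U)$, indexed from $0$, with integer weights $\alpha_j,\beta_k$ of absolute value $U^{O(1)}$. Given a chain of $q$ queries $(d,c)$ with $|d|\le n$ and $|c|\le U$, the threshold sums
\[
\Theta(d,c)=\sum_{k-j=d}\alpha_j\beta_k\,[\,y_k-x_j<c\,]
\]
can be computed for all queries deterministically in $\Ot(n\sqrt U+q)$ time.
\end{theorem}

The proof starts from the identity $[z<0]=e(z)-\floor{z/M}$, which defines a step function $e$. For $M$ of order $\sqrt U$, sums of $\floor{z/M}$ reduce to a convolution of residues. The function $e$ jumps at the nonzero multiples of $M$, but not at $0$. Rescaling the input preserves all signs and moves these jumps relative to the data. For a suitable scaling factor, the table splits into blocks of total side length $\Ot(n\sqrt U)$ on which $e$ is constant, and we treat these blocks as in~\cite{ACC26}.

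The other close predecessor is the $\Ot(n^{3/2})$-time algorithm of Chi, Duan, Xie, and Zhang~\cite{CDXZ22} for bounded monotone $(\min,+)$-convolution, which improved on Chan and Lewenstein~\cite{CL15}. From it we take the idea of computing with a random modulus and tracking the resulting errors from coarse to fine scales. That algorithm was extended to time $\Ot(n\sqrt U)$ for entries up to $U$~\cite{BDP24}, derandomized with $n^{o(1)}$ overhead~\cite{JPSX26}, and extended to inputs with missing entries~\cite{HMS26}. These algorithms return the minimum of each diagonal, while we need weighted sums below given thresholds.

\paragraph{Lower Bounds.}
We give evidence that the exponent in Theorem~\ref{thm:main} is the right one. Since the $(\min,+)$-Convolution Hypothesis has been refuted~\cite{AV26}, we state this evidence as reductions. A sequence is \emph{$D$-Lipschitz} if consecutive entries differ by at most $D$.

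\begin{theorem}\label{thm:lower}
Let $\gamma\ge1$. Suppose that the $\ell_1$ rearrangement distances of all windows can be computed in $O(n^\gamma)$ time for binary texts and patterns of length at most $n$. Then
\begin{enumerate}
\item[(a)] the $(\min,+)$-convolution of two $O(1)$-Lipschitz integer sequences of length $N$ can be computed in $O(N^\gamma\log N)$ time, and
\item[(b)] the product of two $N\times N$ matrices with entries in $\{0,1\}$ can be computed in $O(N^{2\gamma})$ time.
\end{enumerate}
Conclusion (b) also holds if all values $\rot_1(c)$ can be computed in $O(U^\gamma)$ time.
\end{theorem}

By (a), any $\gamma<3/2$ would improve the best known exponent for bounded-difference $(\min,+)$-convolution~\cite{CDXZ22}. By (b), the near-linear time available for $p=2$ is impossible for $p=1$ unless the matrix multiplication exponent is $2$. We prove no lower bound for finding only the best rotation of a necklace.

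\section{Data Structure for Threshold Sums}\label{sec:ds}

This section proves Theorem~\ref{thm:ds}. We may assume that $U\ge4$ and that the queries are distinct. Let $H$ be the power of two with $\sqrt U\le H<2\sqrt U$, so $H\le U$. We use the standard fact that integer sequences of length $\ell$ with entries bounded by $U^{O(1)}$ can be convolved exactly in $\Ot(\ell)$ time.

\paragraph{Moving the sign change.}
The structure depends on a rational \emph{period} $\rho\in[H,2H]$, which we choose at the end of the section. Put $M=4H$ and $\lambda=M/\rho\in[2,4]$. Define $\tilde x_j=\floor{\lambda x_j}$, $\tilde y_k=\floor{\lambda y_k}$, and $\tilde c=\floor{\lambda c}$. For indices $j,k$ and a query $(d,c)$, write
\[
z=y_k-x_j-c\qquad\text{and}\qquad \tilde z=\tilde y_k-\tilde x_j-\tilde c .
\]
Then
\begin{equation}\label{eq:round}
\lambda z-1<\tilde z<\lambda z+2 .
\end{equation}
Since $z$ and $\tilde z$ are integers and $\lambda\ge2$, we have $z<0$ if and only if $\tilde z<0$.

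For real $u$, let $e(u)=\floor{u/M}+[u<0]$. The jumps of the two terms at $0$ cancel. Hence $e$ is constant on every interval that contains no \emph{nonzero} multiple of $M$. We obtain $\Theta(d,c)=E(d,c)-S(d,c)$, where
\[
E(d,c)=\sum_{k-j=d}\alpha_j\beta_k\,e(\tilde z)
\qquad\text{and}\qquad
S(d,c)=\sum_{k-j=d}\alpha_j\beta_k\floor{\tilde z/M}.
\]

\begin{lemma}\label{lem:periodic}
The values $S(d,c)$ of all queries can be computed in $\Ot(nH+q)$ time.
\end{lemma}
\begin{proof}
Write $\tilde x_j=Mx'_j+x''_j$ and $\tilde y_k=My'_k+y''_k$ with $0\le x''_j,y''_k<M$. Then
\[
\floor{\tilde z/M}=y'_k-x'_j+\floor{(y''_k-x''_j-\tilde c)/M}.
\]
Two ordinary convolutions give $\sum_{k-j=d}\alpha_j\beta_k(y'_k-x'_j)$ for all $d$. For the last term, let $G(d,r)$ be the coefficient of $s^dt^r$ in
\[
\Bigl(\sum_j\alpha_js^{-j}t^{-x''_j}\Bigr)\Bigl(\sum_k\beta_ks^kt^{y''_k}\Bigr).
\]
Substituting $s=t^{2M}$ turns this product into one convolution of length $O(nM)$. It remains to evaluate $\sum_{|r|<M}G(d,r)\floor{(r-\tilde c)/M}$ for each query. The floor takes at most three values, each on an interval of $r$. So a constant number of prefix sums of $G(d,\cdot)$ suffice.
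\end{proof}

\paragraph{Blocks and cells.}
To compute $E$, we decompose three chains: the pairs $(j,x_j)$, the pairs $(k,y_k)$, and the queries $(d,c)$. Give a pair $(i,v)$ the \emph{key} $\lceil U/n\rceil\, i+v$. Along each chain, the keys increase strictly and lie in a range of length $O(U)$.

For a \emph{scale} $h\in\{1,2,4,\dots,H\}$, a \emph{block} is a maximal nonempty set of pairs of one chain with the same value of $\floor{\mathrm{key}/h}$. Each chain has $O(U/h)$ blocks of scale $h$, and blocks of scale $1$ are singletons. Within a block, the second coordinates differ by at most $h-1$, and the first coordinates lie in a range of at most
\[
w(h)=1+hn/U
\]
consecutive integers. We identify blocks $I,J$ of the first two chains with their intervals of indices. For a query block $K$, let $d^-(K)$ and $d^+(K)$ be its smallest and largest shift $d$.

A \emph{cell} is a triple $\tau=(I,J,K)$ of blocks of the same scale $h$, one from each chain, such that
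\[
[\min J-\max I,\ \max J-\min I]\cap[d^-(K),\,d^+(K)]\ne\emptyset .
\]
The integers in the first interval are exactly the shifts $k-j$ that occur in $I\times J$. The \emph{weight} of $\tau$ is $w(h)$. Its \emph{children} are the at most $8$ cells of scale $h/2$ contained in it. Every cell of scale below $H$ has exactly one parent.

\begin{lemma}\label{lem:packing}
The cells of scale $h$ have total weight $O(nU/h)$.
\end{lemma}
\begin{proof}
Let $a$ be the larger of the numbers of scale-$h$ blocks in the first two chains. Then $a\le n$ and $a=O(U/h)$, so $a\,w(h)=O(n)$. It suffices to show that there are $O(aU/h)$ cells.

In a cell $(I,J,K)$, either the shift $d^-(K)$ occurs in $I\times J$, or $\min J-\max I$ lies in $(d^-(K),d^+(K)]$. A fixed diagonal $k-j=d^-(K)$ meets at most $2a$ rectangles $I\times J$, because $j$ and $k$ both increase along it. Summing over $K$ gives $O(aU/h)$ cells of the first kind. Since the queries form a chain, the half-open intervals $(d^-(K),d^+(K)]$ are pairwise disjoint. So each pair $(I,J)$ is in at most one cell of the second kind, which gives at most $a^2=O(aU/h)$ further cells.
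\end{proof}

Let $z_{\min}$ and $z_{\max}$ be the extreme values of $y_k-x_j-c$ over all $j\in I$, $k\in J$, and $(d,c)\in K$, without requiring $k-j=d$. They can be read off from the ends of the three blocks. The \emph{span} of the cell is $Z(\tau)=[z_{\min}-1,z_{\max}+1]$. It has length at most $3h$ and contains the spans of the children of $\tau$. We say that $\tau$ is \emph{cut} if $Z(\tau)$ contains a nonzero integer multiple of $\rho$.

By~\eqref{eq:round}, all values $\tilde z$ on $I\times J\times K$ lie in $\lambda Z(\tau)$. If $\tau$ is not cut, this interval contains no nonzero multiple of $\lambda\rho=M$. Hence $e(\tilde z)$ has a single value $e_\tau$ on $I\times J\times K$. The same is trivially true for every cell of scale $1$.

\paragraph{Constructing the tables.}
Each query block $K$ of each scale stores a counter $\Acc(K,d)$, initially zero, for every integer $d\in[d^-(K),d^+(K)]$. These are $O(n+q)$ counters per scale. We \emph{visit} all cells of scale $H$, where visiting a cell $\tau=(I,J,K)$ of scale $h$ means the following.
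\begin{itemize}
\item If $\tau$ is cut and $h>1$, visit its children.
\item Otherwise, \emph{resolve} $\tau$. With one convolution, compute
\[
W(I,J,d)=\sum_{j\in I,\ k\in J,\ k-j=d}\alpha_j\beta_k
\]
for all $d$. Add $e_\tau W(I,J,d)$ to $\Acc(K,d)$ for every $d\in[d^-(K),d^+(K)]$.
\end{itemize}
The tables $W$ play the role of the cross terms in~\cite{ACC26}. Apart from recursive calls, a visit takes $\Ot(w(h))$ time. To list the cells of scale $H$, go through the $O(nU/H)$ pairs $(I,J)$. The blocks $K$ that complete a pair to a cell are consecutive, so binary search finds them.

Let $\mathrm{load}(\rho)$ be the total weight of the visited cells. The construction takes $\Ot(nU/H+q+\mathrm{load}(\rho))$ time.

\paragraph{Answering queries.}
Each query reads one counter per scale.

\begin{lemma}\label{lem:query}
For every query $(d,c)$, we have $E(d,c)=\sum_K\Acc(K,d)$, where $K$ ranges over the blocks that contain the query, one for each scale.
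\end{lemma}
\begin{proof}
Fix $j,k$ with $k-j=d$. At every scale, the blocks containing $j$, $k$, and $(d,c)$ form a cell. These cells form a path from scale $H$ down to scale $1$. Exactly one cell $\tau$ on this path is resolved, namely the first one that is not cut or has scale $1$. It contributes $\alpha_j\beta_ke_\tau=\alpha_j\beta_ke(\tilde z)$ to the right-hand side. Every term on the right-hand side arises in this way from a pair with $k-j=d$.
\end{proof}

\paragraph{Choosing the period.}
It remains to make the load small. For an integer $i\ne0$, call $Z(\tau)/i$ a \emph{bad interval} of $\tau$ if it meets $[H,2H]$. Bad intervals are counted by their index $i$. A cell is cut exactly when $\rho$ lies in one of its bad intervals.

For a cell $\tau$ of scale $H$, let $\kappa(\tau)\ge1$ be the least power of two such that $\kappa(\tau)H$ exceeds the distance from $0$ to $Z(\tau)$. Descendants inherit this value. Since $|z|\le 2U$, we have $\kappa(\tau)\le4U/H$.

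\begin{lemma}\label{lem:bad}
A cell $\tau$ of scale $h$ has at most $8\kappa(\tau)$ bad intervals, each of length at most $12h/\kappa(\tau)$.
\end{lemma}
\begin{proof}
Let $\kappa=\kappa(\tau)$, let $Z\supseteq Z(\tau)$ be the span of the scale-$H$ cell containing $\tau$, and let $b$ be the distance from $0$ to $Z$. Suppose that $i\rho\in Z(\tau)$ for some $i\neq0$ and $\rho\in[H,2H]$. Then $b\le|i|\rho\le b+3H$. As $b<\kappa H$, we get $|i|<\kappa+3\le4\kappa$. If $\kappa\ge2$, then $b\ge\kappa H/2$ and so $|i|\ge\kappa/4$. This bound is trivial for $\kappa=1$. Thus there are at most $8\kappa$ choices of $i$, and $Z(\tau)/i$ has length at most $3h/|i|\le12h/\kappa$.
\end{proof}

A uniformly random $\rho\in[H,2H]$ therefore cuts a cell of scale $h$ with probability at most $96h/H$. By Lemma~\ref{lem:packing}, each scale contributes $O(nU/H)$ to the expected load. We can also find a good period without randomness.

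\begin{lemma}\label{lem:derand}
A rational $\rho\in[H,2H]$ with $O(\log^2U)$ bits and $\mathrm{load}(\rho)=\Ot(nU/H)$ can be found deterministically in $\Ot(nU/H+q)$ time.
\end{lemma}

The proof is in Appendix~\ref{app:derand}. With this period, the total time is $\Ot(nH+nU/H+q)=\Ot(n\sqrt U+q)$, which proves Theorem~\ref{thm:ds}. We use the theorem in the following form.

\begin{corollary}\label{cor:power}
Fix an integer $p\ge1$. In the setting of Theorem~\ref{thm:ds}, the values
\[
F(d,c)=\sum_{k-j=d}|y_k-x_j-c|^p
\]
can be computed for all queries deterministically in $\Ot(n\sqrt U+q)$ time.
\end{corollary}
\begin{proof}
We have $|z|^p=z^p$ for even $p$ and $|z|^p=z^p-2z^p[z<0]$ for odd $p$. Expand $z^p$ into $O(p^2)$ monomials $x_j^a\,y_k^b\,c^{p-a-b}$. Each monomial needs one convolution and at most one application of Theorem~\ref{thm:ds}, both with weights $\alpha_j=x_j^a$ and $\beta_k=y_k^b$.
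\end{proof}

\section{A Subquadratic Algorithm for Rearrangement Distances}\label{sec:algo}

We now derive Theorems~\ref{thm:main} and~\ref{thm:necklace} from Corollary~\ref{cor:power}. Let $f(u)=|u|^p$. For $x<x'$ and $y<y'$, convexity gives
\begin{equation}\label{eq:monge}
f(y-x)+f(y'-x')\le f(y'-x)+f(y-x'),
\end{equation}
because the arguments on the left lie between those on the right and have the same sum. The inequality is strict for $p=2$. As observed in~\cite{AAB09}, it follows that some optimal rearrangement matches the occurrences of each letter in order.

\paragraph{Shift Representation.}
Cover the text by $O(n/m)$ pieces of length at most $2m$ so that every window lies in some piece. It then suffices to treat a text of length at most $2m$ in $\Ot(m^{3/2})$ time.

Call a window \emph{balanced} if it has the same letter counts as $P$. For a letter $\sigma$ that occurs in both strings, let $x_0<x_1<\cdots$ be its positions in $P$, and let $y_0<y_1<\cdots$ be its positions in $T$. Let $n_\sigma$ be the total number of these positions, so $\sum_\sigma n_\sigma\le3m$. Let $F_\sigma$ be the function $F$ of these two sequences, and put $d_\sigma(i)=|\{k:y_k<i\}|$. In a balanced window at position $i$, the in-order matching pairs $x_j$ with $y_{j+d_\sigma(i)}$. Therefore
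\begin{equation}\label{eq:window}
\cost_p\bigl(P,T[i..i+m)\bigr)=\sum_\sigma F_\sigma\bigl(d_\sigma(i),i\bigr).
\end{equation}
For each letter, the pairs $(d_\sigma(i),i)$ form a chain.

\paragraph{The Algorithm.}
We evaluate the right-hand side of~\eqref{eq:window} for all $i$. As in Abrahamson's algorithm for Hamming distances~\cite{Abr87}, frequent and rare letters are treated separately.
\begin{enumerate}
\item \textbf{Frequent letters.} For each $\sigma$ with $n_\sigma>\sqrt m$, apply Corollary~\ref{cor:power} to the chain $(d_\sigma(i),i)$, with length bound $n_\sigma$ and $U=4m$.

\item \textbf{Rare letters.} For each remaining $\sigma$, go through all index pairs $(j,k)$ with $d=k-j\ge0$. The pair contributes $|y_k-x_j-i|^p$ to those $i$ with $d_\sigma(i)=d$, that is, with $y_{d-1}<i\le y_d$, where $y_{-1}=-1$. Splitting this interval at $y_k-x_j$ leaves at most two intervals on which the contribution is a polynomial in $i$ of degree $p$. Record each polynomial at the two ends of its interval, in one array shared by all rare letters. Then sweep over $i$, maintaining the sum of the active polynomials and evaluating it at $i$.

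\item \textbf{Output.} Find the balanced windows by sliding a table of letter counts along $T$. For these windows, report the sum of the values from Steps 1 and 2. For all others, report $\infty$.
\end{enumerate}

\paragraph{Running time.}
There are at most $3\sqrt m$ frequent letters, and each costs $\Ot(n_\sigma\sqrt m+m)$. So Step 1 takes $\Ot(m^{3/2})$ time. A rare letter has at most $n_\sigma^2\le n_\sigma\sqrt m$ pairs, so Step 2 takes $O(m^{3/2})$ time. Sorting the letters and Step 3 take $\Ot(m)$ time. This proves Theorem~\ref{thm:main}.

\paragraph{Necklaces.}
List $X$ and $Y$ increasingly as $x_0,\dots,x_{n-1}$ and $y_0,\dots,y_{n-1}$ in $[0,U)$. Extend both sequences to all integer indices by $x_{j+n}=x_j+U$ and $y_{k+n}=y_k+U$. Let
\[
F(d,c)=\sum_{j=0}^{n-1}f(y_{j+d}-x_j-c)\qquad\text{and}\qquad\Delta(d,c)=F(d+1,c)-F(d,c).
\]
The next lemma collects standard facts about transport on the circle (see~\cite{DSS10,BCD14}). Appendix~\ref{app:circle} contains a proof.

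\begin{lemma}\label{lem:circle}
For $0\le c<U$, we have $\rot_p(c)=\min_{d\in\Z}F(d,c)$ and $\Delta(-n-1,c)<0\le\Delta(2n,c)$. Moreover, $\Delta(d,c)$ is non-decreasing in $d$ and non-increasing in $c$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:necklace}]
Let $d(c)$ be the least $d$ with $\Delta(d,c)\ge0$. By Lemma~\ref{lem:circle}, $d(c)$ lies in $[-n,2n]$, is non-decreasing in $c$, and satisfies $\rot_p(c)=F(d(c),c)$.

We determine the bits of $d(c)+n$ for all $c$ simultaneously, from bit $s=\floor{\log_2(3n)}$ down to bit $0$. Suppose we know $\ell(c)$, the value $d(c)+n$ rounded down to a multiple of $2^{s+1}$. Then bit $s$ equals $1$ exactly when $\Delta(\ell(c)-n+2^s-1,c)<0$. Since $\ell$ is non-decreasing, these $U$ tests need the values of $F$ on two chains. One last chain gives the values $F(d(c),c)$.

All shifts used lie in $[-n,5n]$, and $F(d,c)=F(d+n,c+U)$. So each of the $O(\log U)$ chains can be evaluated by Corollary~\ref{cor:power}, applied to $x_0,\dots,x_{n-1}$ and $y_0,\dots,y_{7n-1}$ with parameters $7n$ and $7U$. Each evaluation takes $\Ot(n\sqrt U+U)$ time.
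\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. We first show that rearrangement distances of binary strings can in turn compute threshold sums.

For a binary string $S$, let the \emph{height} $\hgt_S(r)$ be the number of ones minus the number of zeros among its first $r$ letters. If $S$ and $S'$ have the same letter counts, then
\begin{equation}\label{eq:area}
\cost_1(S,S')=\sum_r|\hgt_S(r)-\hgt_{S'}(r)| .
\end{equation}
Indeed, in the in-order matching, the gap after the first $r$ letters is crossed by exactly $|\hgt_S(r)-\hgt_{S'}(r)|/2$ ones and by equally many zeros.

\begin{lemma}\label{lem:encode}
Fix an integer $D\ge1$. Let $a,b,c$ be $D$-Lipschitz integer sequences of lengths $N$, $2N-1$, and $N$, indexed from $0$, with entries of absolute value $O(N)$. The counts
\[
\Gamma(d)=\bigl|\{0\le j<N: b(j+d)-a(j)\ge c(d)\}\bigr|,\qquad 0\le d<N,
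\]
can be computed in $O(N)$ time plus the time to solve two binary instances of the $\ell_1$ rearrangement problem of length $O(N)$.
\end{lemma}
\begin{proof}
For a sufficiently large $L=O(N)$, interpolation gives $D$-Lipschitz integer sequences $t(0),\dots,t(2L+N-1)$ and $u(0),\dots,u(2L)$ with
\[
t(d)=t(2L+d)=c(d),\qquad t(L+k)=b(k),\qquad u(0)=u(2L)=0,\qquad u(L+j)=a(j)
\]
for all $0\le d,j<N$ and $0\le k\le 2N-2$. Encode a sequence by writing, for each difference $\delta$ of consecutive entries, the word $10\,1^{D+\delta}\,0^{D-\delta}$. This word has length $Q=2D+2$ and changes the height by $2\delta$. Let $T$ encode $t$ and let $P$ encode $u$, with words numbered from $0$. Obtain $P'$ from $P$ by replacing the leading $10$ with $01$ in the words $L,\dots,L+N-1$.

Let $T_d$ be the window of $T$ at position $Qd$. Its final height is $2(t(2L+d)-t(d))=0$, so it has the same letter counts as $P$ and $P'$. The heights of $P$ and $P'$ differ only at the positions $r=Q(L+j)+1$ with $0\le j<N$. There they equal $2a(j)+1$ and $2a(j)-1$, while $T_d$ has height $2(b(j+d)-c(d))+1$.

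Put $z=b(j+d)-a(j)-c(d)$. Passing from $P$ to $P'$ changes term $r$ of~\eqref{eq:area} by $|2z+2|-|2z|$. This is $2$ if $z\ge0$ and $-2$ otherwise. Hence
\[
\cost_1(P',T_d)-\cost_1(P,T_d)=4\Gamma(d)-2N. \qedhere
\]
\end{proof}

Part (a) below uses a simultaneous binary search as in~\cite{CL15}. Part (b) is a Lipschitz variant of Indyk's reduction from matrix multiplication to text-to-pattern Hamming distances (see~\cite{GU18}).

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Let $A$ and $B$ be $D$-Lipschitz. After subtracting constants, their entries lie in $[0,DN]$. We compute $C[d]=\min_{0\le i\le d}(A[i]+B[d-i])$ for $0\le d<N$; the remaining entries follow by reversing both inputs. Extend $B$ by $B[-i]=B[0]+Di$ for $i>0$. For $i>d$ we then have $A[i]+B[d-i]\ge A[d]+B[0]$. So $C[d]=\min_{0\le i<N}(A[i]+B[d-i])$, and in particular $C$ is $D$-Lipschitz.

If all entries of the inputs are zero, then $C=0$. Otherwise, recursively compute the convolution $C'$ of the length-$N$ sequences $\floor{A/2}$ and $\floor{B/2}$, which are again $D$-Lipschitz. Then $2C'[d]\le C[d]\le2C'[d]+2$. Apply Lemma~\ref{lem:encode} with $a(j)=-A[N-1-j]$ and $b(k)=B[k-N+1]$, once for each of the $2D$-Lipschitz sequences $c=2C'+1$ and $c=2C'+2$. Since $\Gamma(d)=N$ exactly when $C[d]\ge c(d)$, this determines $C$. The recursion has $O(\log N)$ levels.

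(b) Let $A$ and $B$ be the matrices. Index the rows of $A$ by $1,\dots,N$ and everything else by $0,\dots,N-1$. Put $R=2N$. For $k,u\ge0$, $0\le s\le R$, and $0\le v<R$, define
\begin{align*}
a(k(R+1)+s)&=\begin{cases}3k&\text{if $k,s<N$ and $B[k,s]=1$,}\\3k+1&\text{otherwise,}\end{cases}\\
b(uR+v)&=\begin{cases}3v&\text{if $v<N$, $1\le u-v\le N$, and $A[u-v,v]=1$,}\\3\min(v,R-v)+2&\text{otherwise.}\end{cases}
\end{align*}
Both sequences are $5$-Lipschitz. Truncate them to lengths $N'=N(R+1)$ and $2N'-1$.

Fix an output position $(i,s_0)$, and let $d=iR-s_0\in[0,N')$. Write $j=k(R+1)+s$ and $j+d=uR+v$. Comparing residues modulo $3$ shows that $a(j)=b(j+d)$ exactly when both values come from the first cases and $v=k$. Since $j+d=(k+i)R+k+(s-s_0)$, this happens exactly when $s=s_0$ and $A[i,k]=B[k,s_0]=1$. So $(AB)[i,s_0]$ is the number of $j$ with $a(j)=b(j+d)$. With $c=0$, this number is the count $\Gamma(d)$ for $(a,b)$ minus the count $\Gamma(d)$ for $(a,b-1)$. As $N'=O(N^2)$, Lemma~\ref{lem:encode} proves (b).

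For the last claim, we use a known formula for transport on the circle (see~\cite{RDG09}). Two binary necklaces with equally many ones and prefix counts $g(r),g'(r)$ have $\ell_1$ matching cost $\sum_{r=1}^U|g(r)-g'(r)-\mu|$, where $\mu$ is a median of the numbers $g(r)-g'(r)$.

Part (b) uses Lemma~\ref{lem:encode} only with $c=0$. In that case $T$, $P$, and $P'$ have even length and final height $0$, and $\hgt_T(Qd)=0$ for every shift $d$ in the lemma. Pad all three strings with copies of $10$ to the length $U=10|T|$. After rotating the padded text left by $Qd$, its heights agree with those of each padded pattern at more than half of the positions. Hence $\mu=0$, and the circular cost is half of the sum in~\eqref{eq:area}. The calculation in Lemma~\ref{lem:encode} then recovers $\Gamma(d)$ from the two values $\rot_1(Qd)$.
\end{proof}

\appendix

\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:derand}}\label{app:derand}

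\begin{proof}
We shrink an interval of candidate periods, guided by a pessimistic estimator in the style of~\cite{Rag88}. For a cell $\tau$ of scale $h$, define its \emph{mass} recursively by
\[
\mu(\tau)=h\,w(h)+\sum_{\tau'\text{ child of }\tau}\mu(\tau').
\]
By Lemma~\ref{lem:packing}, the cells of scale $H$ have total mass $O(nU\log U)$.

\emph{Computing masses.}
We claim that the mass of $\tau=(I,J,K)$ can be computed in $\Ot(w(h))$ time. It suffices to count the cells of each scale $h'\le h$ inside $\tau$. A triple $(I',J',K')$ of scale-$h'$ sub-blocks fails to be a cell exactly when
\[
\min J'-\max I'>d^+(K')\qquad\text{or}\qquad\max J'-\min I'<d^-(K'),
\]
and these two cases are exclusive. One convolution of length $O(w(h))$ gives, for every $s$, the number of pairs $(I',J')$ with $\min J'-\max I'=s$. The sub-blocks $K'$ are consecutive in the list of all scale-$h'$ query blocks, and $d^+$ is non-decreasing along this list. So for each of the $O(w(h))$ values of $s$, binary search counts the sub-blocks with $d^+(K')<s$. This counts the triples in the first case, and the second case is symmetric. Subtracting both counts from the number of all triples proves the claim.

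\emph{The procedure.}
We maintain a closed interval $\Lambda$ of length $\delta$ and a family $\mathcal F$ of cells. Initially, $\Lambda=[H,2H]$ and $\mathcal F$ consists of the cells of scale $H$. Let $\nu(\tau)$ be the number of bad intervals of $\tau$ that meet $\Lambda$. Their indices $i$ form at most two ranges, one for each sign, so $\nu(\tau)$ can be computed with $O(1)$ arithmetic operations. Define
\[
\Phi=\sum_{\tau\in\mathcal F}\frac{\mu(\tau)\,\nu(\tau)}{\kappa(\tau)} .
\]
By Lemma~\ref{lem:bad}, initially $\Phi=O(nU\log U)$. Let $R=1+\lceil\log_2U\rceil$, and call a cell $\tau$ of scale $h$ \emph{wide} if $12h/\kappa(\tau)\ge\delta/R$. We perform $R$ rounds of the following two steps.
\begin{enumerate}
\item While $\mathcal F$ contains a wide cell $\tau$, remove it. If $\nu(\tau)\ge1$, also insert its children, if any. In that case we say that $\tau$ is \emph{expanded}.
\item Delete the open middle part of $\Lambda$ of length $\delta/R$. Of the two remaining intervals, keep one that gives the smaller value of $\Phi$.
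\end{enumerate}
We return the left endpoint $\rho$ of the final interval. Its denominator divides $(2R)^R$, so it has $O(\log^2U)$ bits.

\emph{The potential.}
A child $\tau'$ of $\tau$ has $\kappa(\tau')=\kappa(\tau)$ and $\nu(\tau')\le\nu(\tau)$. Hence Step 1 never increases $\Phi$, and expanding a cell $\tau$ of scale $h$ decreases $\Phi$ by at least
\begin{equation}\label{eq:drop}
\frac{h\,w(h)}{\kappa(\tau)}\ge\frac{\delta\,w(h)}{12R}.
\end{equation}
After Step 1, no cell of $\mathcal F$ is wide. By Lemma~\ref{lem:bad}, all bad intervals of these cells are shorter than $\delta/R$, so none of them meets both intervals of Step 2. Thus Step 2 multiplies $\Phi$ by at most $1/2$, and it multiplies $\delta$ by exactly $(1-1/R)/2$. Over all rounds, $\Phi/\delta$ grows by a factor of at most $(1-1/R)^{-R}\le4$. So $\Phi/\delta=\Ot(nU/H)$ throughout.

\emph{Running time.}
By~\eqref{eq:drop}, the cells expanded in one round have total weight at most $12R\,\Phi/\delta=\Ot(nU/H)$, where $\Phi$ is taken at the start of the round. Each has at most $8$ children, of no larger weight. Together with Lemma~\ref{lem:packing} for scale $H$, this shows that the cells that ever enter $\mathcal F$ have total weight $\Ot(nU/H)$. We compute the mass of each such cell once, and we spend polylogarithmic time on it in each round. Including the construction of the blocks, the time is $\Ot(nU/H+q)$.

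\emph{The load.}
At the start of the last round, $\delta\le H/2^{R-1}\le H/U$. Every cell satisfies $12h/\kappa(\tau)\ge3H/U$, so all cells are wide in that round and $\mathcal F$ ends up empty.

We claim that every cell visited with the period $\rho$ has been in $\mathcal F$. This is clear at scale $H$. Suppose that it holds for a visited cell $\tau$ that is cut. At some point $\tau$ was removed from $\mathcal F$, and at that time $\Lambda$ contained $\rho$. So $\nu(\tau)\ge1$, and the children of $\tau$ were inserted. The claim follows by induction, and therefore $\mathrm{load}(\rho)=\Ot(nU/H)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:circle}}\label{app:circle}

\begin{proof}
The circular distance between $x_j+c$ and $y_k$ is the minimum of $|y_{k'}-x_j-c|$ over all $k'\equiv k\pmod n$. Hence $\rot_p(c)$ is the minimum of $\sum_{j=0}^{n-1}f(y_{\varphi(j)}-x_j-c)$ over all bijections $\varphi\colon\Z\to\Z$ with $\varphi(j+n)=\varphi(j)+n$. Among the finitely many minimizers, choose one that minimizes the corresponding sum of squares.

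Suppose that $j<j'$ and $\varphi(j)>\varphi(j')$. Then $j\not\equiv j'\pmod n$, so we may exchange the images of $j+tn$ and $j'+tn$ for all $t\in\Z$. By~\eqref{eq:monge}, this does not increase the cost and strictly decreases the sum of squares, a contradiction. So $\varphi$ is an increasing bijection of $\Z$, which means that $\varphi(j)=j+d$ for some $d$. This proves $\rot_p(c)=\min_dF(d,c)$.

Let $0\le j<n$. For $d=-n-1$ we have $y_{j+d}<y_{j+d+1}<0\le x_j+c$, so $\Delta(d,c)<0$. For $d=2n$ we have $y_{j+d+1}>y_{j+d}\ge2U>x_j+c$, so $\Delta(d,c)>0$.

The terms of $F(d,c)$ are periodic in $j$ with period $n$. Writing $u_j=x_j+c$, we therefore have
\[
\Delta(d,c)-\Delta(d-1,c)=\sum_{j=0}^{n-1}\Bigl(f(y_{j+d+1}-u_j)+f(y_{j+d}-u_{j+1})-f(y_{j+d}-u_j)-f(y_{j+d+1}-u_{j+1})\Bigr),
\]
and each summand is non-negative by~\eqref{eq:monge}. Finally, \eqref{eq:monge} also says that $f(y'-u)-f(y-u)$ is non-increasing in $u$ whenever $y<y'$. Applying this to each term of $\Delta(d,c)$ shows that $\Delta(d,c)$ is non-increasing in $c$.
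\end{proof}

\end{document}
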